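\documentclass[12pt]{amsart}
\newcommand{\bi}{{\bf{i}}}
\newcommand{\bj}{{\bf{j}}}
\newcommand{\bk}{{\bf{k}}}
\newcommand{\vP}{\vec{P}}
\newcommand{\vQ}{\vec{Q}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vu}{\vec{u}}
\newcommand{\G}{SU(2)}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rr}{\overline{r}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Dubois' Torsion, the Peripheral Relation and the Heat Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the global formula of Frohman and Kania-Bartoszynska for the integral of Dubois' torsion. The relation between the longitude and the meridian makes one of the real equations for an $SU(2)$-representation of a knot group redundant. When the others are used as coordinates, the formula reduces to the fact that the standard Gaussian has mass one. The normalizing constant is corrected, and the hypothesis is put in a form that is necessary as well as sufficient.
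\end{abstract}

\maketitle

\section{Introduction}
Volumes of character varieties can often be computed from the heat kernel of the structure group. For surfaces this goes back to Witten \cite{Wi}, who identified the volume with Reidemeister torsion, and to Forman \cite{Fo}. Liu \cite{Liu} showed how little is needed when the representations are the preimage of a regular value of the relator map. The relators can then be used as coordinates, and the heat kernel acts as a delta function.

For a knot group with $k$ generators and relators $r_1,\ldots,r_{k-1}$, every irreducible representation is a critical point of the relator map. Frohman and Kania-Bartoszynska \cite{FKB} nevertheless obtained a global formula for integration against the torsion $d\tau$ of Dubois \cite{Du}. It is the central result of their paper, and the source of their conjecture relating the $A$-polynomial to quantum invariants. Under a tameness hypothesis on the singularities it reads
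\begin{equation}\label{global}
\int_{X^i}f\,d\tau=\frac{1}{\pi^2}\lim_{\lambda\rightarrow\infty}\sqrt{\frac{4\pi}{\lambda}}\int_{\G^k}f\,\|\vv\|\prod_{j=1}^{k-1}\kappa_\lambda(r_j)\,\nu^k.
\end{equation}
Here $X^i$ is the regular part of the character variety, $\kappa_\lambda$ is the heat kernel at time $1/\lambda$, $\nu^k$ is Riemannian volume, and $\vv$ is a vector determined by the boundary torus. We refer throughout to the 2011 arXiv version of \cite{FKB}, where the constant is printed as $2^{(3k-3)/2}$. An exact computation for the trefoil will confirm that it has to be $1/\pi^2$.

The argument in \cite{FKB} adjoins a real variable, builds a singular phase function on $\G^k\times\bR$, computes its normal Hessian, applies Laplace's method along a critical manifold, integrates the new variable out, and appeals to the parametrix construction of the heat kernel. Closest to it is the work of Bonzom and Smerlak \cite{BS} on general two-complexes. They apply Laplace's method in a tubular neighborhood of the nonsingular representations, on the assumption that the singular ones can be neglected.

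In this paper we bring the problem back to Liu's situation. Conjugating the meridian by the longitude does not change its trace. This one identity makes one of the $3k-3$ real relator equations redundant, and the other $3k-4$ define a submersion. In the resulting coordinates the normalized product of heat kernels is asymptotic to the standard Gaussian on $\bR^{3k-4}$. The factor $\sqrt{4\pi/\lambda}$ is there to cancel the one-dimensional Gaussian of the redundant equation. No extra variable, Hessian, tubular neighborhood or parametrix is needed. The analysis consists of Poisson summation and the convergence theorems for integrals, and no result of \cite{FKB} is assumed.

Several ingredients are borrowed. The use of the peripheral relation to compute torsion is due to Dubois, and the expression of torsion by Riemannian volumes is from \cite{FKB}. Freidel and Louapre \cite{FL}, and Barrett and Naish-Guzman \cite{BN}, discard whole relators that are made redundant by a Bianchi identity. Bonzom and Smerlak point out that a single real component of a relator can be redundant. The closed form of the heat kernel is classical \cite{U}.

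Section 2 sets up the representation variety and finds the redundant equation. Section 3 recalls Dubois' torsion. The global formula is proved in section 4, and its hypothesis and constant are examined in section 5. The trefoil serves as a running example. The two remaining theorems of \cite{FKB}, on the $A$-ideal and on the double of the knot complement, are given short proofs in sections 3.3 and 6. Neither they nor the example are needed for the global formula.

\section{Representations of knot groups}
This section fixes notation and produces coordinates near a regular representation.

\subsection{The relator map}
We regard $\G$ as the sphere of unit quaternions, of volume $2\pi^2$, and $su(2)$ as $\bR^3$. The adjoint action is written $A.\vu=A\vu A^{-1}$. If $A=\cos\phi+\sin\phi\,\vQ$ with $\|\vQ\|=1$ and $0\leq\phi\leq\pi$, we call $\phi=\phi(A)$ the angle of $A$. For $A\neq-1$ put $\log A=\phi\vQ$.

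Let $E$ be the exterior of a knot $K\subset S^3$, with boundary $T^2$. Choose a spine of $E$ with one vertex, $k\geq2$ edges and $k-1$ faces. Its relators define a map
\begin{equation}
\rr=(r_1,\ldots,r_{k-1}):\G^k\rightarrow\G^{k-1},
\end{equation}
and the representation variety is $R=\rr^{-1}(1,\ldots,1)$. Let
\begin{equation}
\vw=(\log r_1,\ldots,\log r_{k-1})\in\bR^{3k-3}.
\end{equation}
This map is smooth near $R$. The function $\|\vw\|^2=\sum_j\phi(r_j)^2$ is continuous on all of $\G^k$, and its zero set is $R$.

Identify tangent spaces by right translation. At $\rho=(X_1,\ldots,X_k)\in R$, the cohomology $H^*(E;Ad\rho)$ is computed by the complex
\begin{equation}\label{complex}
\bR^3\xrightarrow{\ \delta^1\ }\bR^{3k}\xrightarrow{\ \delta^2\ }\bR^{3k-3},
\qquad \delta^1\vu=(X_i.\vu-\vu)_i,\qquad \delta^2=d\rr=d\vw.
\end{equation}
An irreducible representation is {\em regular} if $H^1(E;Ad\rho)$ has dimension one. Since $\delta^1$ is injective at an irreducible representation, regularity says that $d\rr$ has rank
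\begin{equation}
n=3k-4.
\end{equation}
Write $R^i$ for the set of regular representations, $X^i$ for its quotient by conjugation, and $B=R-R^i$.

Let $L$ and $M$ be words for the longitude and the meridian. The boundary torus passes over each face once from either side. Accordingly, as in \cite{FKB}, we fix a {\em peripheral relation}: an expression of $LML^{-1}M^{-1}$ in the free group as a product, in some order, of words
\begin{equation}\label{peripheral}
s_jr_js_j^{-1}\quad\text{and}\quad t_jr_j^{-1}t_j^{-1},\qquad j=1,\ldots,k-1.
\end{equation}
All words are viewed as functions on $\G^k$. Where $M\neq\pm1$, write $M=\cos\theta+\sin\theta\,\vP$ with $0<\theta<\pi$, and set
\begin{equation}\label{defv}
\vv=\left(s_j^{-1}.\vP-t_j^{-1}.\vP\right)_j\in\bR^{3k-3}.
\end{equation}
Elsewhere set $\vv=0$. The function $\|\vv\|$ is bounded and invariant under conjugation.

Suppose that $\rho$ is irreducible. The meridian normally generates the knot group, so $M\neq\pm1$ and $\vv$ is smooth near $\rho$. By (\ref{peripheral}), the dot product with $\vv$ is the restriction map
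\begin{equation}\label{restrict}
H^2(E;Ad\rho)\rightarrow H^2(T^2;Ad\rho)\cong\bR,
\end{equation}
the last identification being the pairing with $[T^2]\otimes\vP$.\footnote{This property characterizes $\vv$ in \cite{FKB} too, though the explicit formula there is written without the inverses. Section 4 works for either weight $\|\vv\|$, as long as the same one is used in (\ref{measure}).} The cokernel of (\ref{restrict}) embeds in $H^3(E,T^2;Ad\rho)\cong H^0(E;Ad\rho)^*=0$. Hence $\vv\neq0$ at $\rho$.

\subsection{The redundant equation}
For a linear map $F$ of inner product spaces, let $\|F\|$ be the absolute value of the determinant of $F:(\ker F)^\perp\rightarrow \mathrm{im}\,F$.

\begin{lemma}\label{coords}
Each $\rho\in R^i$ has a neighborhood $V$ in $\G^k$, with a submersion $y:V\rightarrow\bR^n$ and a constant $C$, such that
\begin{equation}\label{compare}
\|y\|\leq\|\vw\|\leq\|y\|+C\|y\|^2.
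\end{equation}
The points of $R\cap V=y^{-1}(0)$ are regular, and at these points $\ker dy=\ker d\rr$ and $\|dy\|=\|d\rr\|$.
\end{lemma}

\proof Up to $O(\|\vw\|^2)$, the words (\ref{peripheral}) equal $1+s_j.\vw_j$ and $1-t_j.\vw_j$. Multiplying them gives
\begin{equation}
LML^{-1}=M+\sum_j(s_j.\vw_j-t_j.\vw_j)M+O(\|\vw\|^2).
\end{equation}
Take real parts. Those of $LML^{-1}$ and $M$ agree, and $\mathrm{Re}(\vu M)=-\sin\theta\ \vu\cdot\vP$ for $\vu\in\bR^3$. Thus near $\rho$,
\begin{equation}\label{redundant}
\vv\cdot\vw=O(\|\vw\|^2).
\end{equation}

Choose a smooth orthonormal frame for the hyperplane $\vv^\perp$ near $\rho$, and let $y$ list the $n$ components of $\vw$ along it. By (\ref{redundant}), $\|y\|\leq\|\vw\|\leq\|y\|+O(\|\vw\|^2)$. On a small neighborhood this forces $\|\vw\|\leq2\|y\|$, and (\ref{compare}) follows.

Where $\vw=0$, equation (\ref{redundant}) shows that $d\rr=d\vw$ takes values in $\vv^\perp$. There $dy$ is just $d\rr$ written in an orthonormal frame. It has rank $n$ at $\rho$. Shrink $V$ so that $dy$ has rank $n$ throughout and $V$ contains no reducible representation. \qed

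\medskip
In particular $B$ is closed, and we recover the fact \cite{HK} that $R^i$ is a $4$-manifold. Denote its Riemannian volume by $\nu^R$.

\subsection{An example}
For the trefoil take generators $x_1,x_2$ and
\begin{equation}
r=x_1^2x_2^{-3},\qquad M=x_1x_2^{-1},\qquad L=x_1^2M^{-6}.
\end{equation}
The peripheral relation is $LML^{-1}M^{-1}=(x_1rx_1^{-1})(Mr^{-1}M^{-1})$. At an irreducible representation $X_1^2=X_2^3$ is central while $X_1$ and $X_2$ are not, so $X_1$ has angle $\pi/2$ and $X_2$ has angle $\pi/3$. Up to conjugation,
\begin{equation}
X_1=\bi,\qquad X_2=\tfrac12+\tfrac{\sqrt3}{2}\vQ,\qquad \vQ=\cos t\,\bi+\sin t\,\bj,\qquad 0<t<\pi.
\end{equation}
Here $d\rr(\vu_1,\vu_2)=2(\vu_1\cdot\bi)\bi-3(\vu_2\cdot\vQ)\vQ$ has rank two, so all these representations are regular. Also $M=\frac{\sqrt3}{2}\cos t+\frac12\bi-\frac{\sqrt3}{2}\sin t\,\bk$, and $\vv=\bi.\vP-\vP$ is a multiple of $\bk$. The redundant equation is the $\bk$-component of the relator, and
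\begin{equation}\label{trefoil}
\|d\rr\|=6\sin t,\qquad \|\vv\|=\frac{\sqrt3\sin t}{\sqrt{1-\frac34\cos^2t}}.
\end{equation}

\section{Dubois' torsion}
Here we recall the torsion and write it as a measure on $R^i$.

\subsection{Torsion and volume}
Let $\rho$ be regular, and let $h$ be a cocycle spanning $H^1(E;Ad\rho)=T_{[\rho]}X^i$. The cocycle $h'=\vv/\|\vv\|^2$ spans $H^2(E;Ad\rho)$ and is sent to $1$ by (\ref{restrict}). Dubois' torsion, taken in absolute value, is the Reidemeister torsion of (\ref{complex}) with respect to $h$ and $h'$:
\begin{equation}\label{torsion}
\tau_\rho(h)=\frac{\vol(\delta^1\bi,\delta^1\bj,\delta^1\bk,h,{\bf b})}{\vol(\delta^2{\bf b},h')}
=\frac{\|\vv\|}{\|d\rr\|}\,\vol(\delta^1\bi,\delta^1\bj,\delta^1\bk,h).
\end{equation}
In this formula $\vol$ is the volume of a parallelepiped and ${\bf b}$ is an orthonormal basis of $(\ker\delta^2)^\perp$. The resulting measure $d\tau$ on $X^i$ is an invariant of $K$, see \cite{Du}.

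Lift an arc of $X^i$ to a path $\rho_t$ with tangent vector $h$. The part of $R^i$ over the arc is parametrized one to one by $(A,t)\mapsto A\rho_tA^{-1}$, where $A$ ranges over the group $\G/\{\pm1\}$ of volume $\pi^2$. The Jacobian at $A=1$ is the last factor of (\ref{torsion}). It does not depend on $A$, because conjugation is an isometry. So for an invariant function $f$ that is nonnegative or integrable,
\begin{equation}\label{measure}
\int_{R^i}f\,\frac{\|\vv\|}{\|d\rr\|}\,\nu^R=\pi^2\int_{X^i}f\,d\tau.
\end{equation}

\subsection{Example continued}
For the trefoil, $R^i$ has full measure in a product of round spheres of areas $4\pi$ and $3\pi$. The angle $t$ between the two axes has distribution $\frac12\sin t\,dt$. By (\ref{trefoil}), the measure $\nu^R/\|d\rr\|$ pushes forward to $\pi^2dt$. Therefore
\begin{equation}\label{totals}
\int_{R^i}\frac{\nu^R}{\|d\rr\|}=\pi^3,\qquad \int_{X^i}d\tau=\int_0^\pi\|\vv\|\,dt=\frac{4\pi}{3}.
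\end{equation}
The second value agrees with \cite{FKB}.

\subsection{The seminorm}
The character ring $C[X(T^2)]$ is spanned by the traces of the words $L^pM^q$. The {\em $A$-ideal} consists of its elements that vanish at all irreducible representations of the knot group. Put $\|f\|_s=\pi^2\left|\int_{X^i}f\,d\tau\right|$. The {\em radical} of $\|\ \|_s$ is the set of $f$ with $\|fg\|_s=0$ for every $g\in C[X(T^2)]$.

\begin{theorem}[{\cite[Theorem 1]{FKB}}]
If $R^i$ is dense in the irreducible representations and $\int_{X^i}d\tau$ is finite, then $\|\ \|_s$ is a seminorm that depends only on $K$, and its radical is the $A$-ideal.
\end{theorem}

\proof Traces are bounded and $d\tau$ is a finite measure depending only on $K$, which gives the first claim. The $A$-ideal clearly lies in the radical. Traces are real, so the ring is closed under complex conjugation. If $f$ is in the radical, taking $g=\overline{f}$ gives $\int|f|^2d\tau=0$. The density (\ref{torsion}) is positive, so $f$ vanishes on $R^i$, and hence on its closure. \qed

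\section{A global computation of the torsion}
We now prove (\ref{global}). The heat kernel is first traded for a Gaussian, which is then integrated in the coordinates of Lemma \ref{coords}. From here on $\epsilon=\sqrt{4\pi/\lambda}$.

\subsection{The heat kernel and the Gaussian}
The irreducible character of $\G$ of dimension $c$ is $\chi_c=\sin c\phi/\sin\phi$. The heat kernel and the Gaussian are
\begin{equation}\label{kernels}
\kappa_\lambda=\frac{1}{2\pi^2}\sum_{c=1}^\infty c\,e^{-(c^2-1)/\lambda}\chi_c,
\qquad \beta_\lambda=\epsilon^{-3}e^{-\lambda\phi^2/4}.
\end{equation}
Let $J=\min(\phi/\sin\phi,\,\pi/2)$. This is a continuous function on $\G$, with $J\geq1$ and with value $1$ at the identity.

\begin{lemma}\label{heat}
As $\lambda\rightarrow\infty$, we have $\kappa_\lambda=e^{1/\lambda}J\beta_\lambda+O(e^{-\lambda/2})$ uniformly on $\G$.
\end{lemma}

\proof Poisson summation gives
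\begin{equation}
\sum_{c\in\bZ}e^{-c^2/\lambda}\cos c\phi=\sqrt{\pi\lambda}\sum_{l\in\bZ}e^{-\lambda(\phi+2\pi l)^2/4}.
\end{equation}
Differentiating in $\phi$ we find
\begin{equation}\label{images}
\kappa_\lambda=\frac{e^{1/\lambda}\epsilon^{-3}}{\sin\phi}\sum_{l\in\bZ}(\phi+2\pi l)\,e^{-\lambda(\phi+2\pi l)^2/4}.
\end{equation}
On $[0,\pi/2]$ the term $l=0$ contributes $e^{1/\lambda}J\beta_\lambda$. Let $S(\phi)$ be the sum over $l\neq0$ on this interval, and the sum over all $l$ on $[\pi/2,\pi]$. At $\phi=0$ and $\phi=\pi$ the terms of $S$ cancel in pairs. Every term of $S$ has $|\phi+2\pi l|\geq\pi/2$, so $S'=O(\lambda e^{-\pi^2\lambda/16})$ on each interval. By the mean value theorem $S/\sin\phi$ obeys the same bound. Finally, $\beta_\lambda\leq\epsilon^{-3}e^{-\pi^2\lambda/16}$ on $[\pi/2,\pi]$, and $\pi^2/16>1/2$. \qed

\medskip
Define functions on $\G^k$ by
\begin{equation}
\gamma_\epsilon=\epsilon\prod_j\beta_\lambda(r_j)=\epsilon^{-n}e^{-\pi\|\vw\|^2/\epsilon^2},
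\qquad \cJ=\prod_jJ(r_j).
\end{equation}
Since $\beta_\lambda$ is bounded by a power of $\lambda$, the lemma gives
\begin{equation}\label{product}
\epsilon\prod_j\kappa_\lambda(r_j)=e^{(k-1)/\lambda}\cJ\gamma_\epsilon+o(1)
\end{equation}
uniformly. The factor $\cJ$ is continuous and equals $1$ on $R$, so it can be absorbed into the function being integrated.

\subsection{Tame singularities}
Let $B_\eta$ be the $\eta$-neighborhood of $B$ in $\G^k$. Our hypothesis is that no mass collects on $B$:
\begin{equation}\label{tame}
\lim_{\eta\rightarrow0}m(\eta)=0,\qquad\text{where}\quad m(\eta)=\limsup_{\epsilon\rightarrow0}\int_{B_\eta}\|\vv\|\,\gamma_\epsilon\,\nu^k.
\end{equation}

This follows from the hypothesis of \cite{FKB}, which is phrased in terms of the function $\Phi=\frac14(\|\vw\|^2+t^2/\|\vv\|^2)$ on $\G^k\times\bR$. The singular set of $\Phi$ contains the points where it is undefined, and any zeros outside the codimension $n+1$ manifold $R^i\times\{0\}$. So it contains $B\times\{0\}$. With $U_\eta$ the $\eta$-neighborhood of the singular set, the singularities are called {\em tame} if
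\begin{equation}\label{FKBtame}
\lim_{\eta\rightarrow0}\ \lim_{\epsilon\rightarrow0}\ \epsilon^{-n-1}\int_{U_\eta}e^{-\lambda\Phi}\,\nu^k\,dt=0.
\end{equation}
Now $U_{2\eta}$ contains $B_\eta\times(-\eta,\eta)$. As $\|\vv\|$ is bounded, for all small $\epsilon$ we have
$\int_{-\eta}^{\eta}e^{-\pi t^2/(\epsilon\|\vv\|)^2}dt\geq\frac12\epsilon\|\vv\|$
wherever $\vv\neq0$. Hence
\begin{equation}
\int_{B_\eta}\|\vv\|\,\gamma_\epsilon\,\nu^k\leq2\,\epsilon^{-n-1}\int_{U_{2\eta}}e^{-\lambda\Phi}\,\nu^k\,dt,
\end{equation}
and (\ref{FKBtame}) implies (\ref{tame}). We have no further use for $\Phi$.

\subsection{The integral}
Away from $B$ no hypothesis is needed.

\begin{prop}[Local Computation]\label{local}
Let $F$ be a bounded measurable function on $\G^k$ that vanishes near $B$ and is continuous at the points of $R^i$. Then
\begin{equation}
\lim_{\epsilon\rightarrow0}\int_{\G^k}F\,\gamma_\epsilon\,\nu^k=\int_{R^i}F\,\frac{\nu^R}{\|d\rr\|},
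\end{equation}
and this number is finite.
\end{prop}

\proof On compact sets that miss $R$, the functions $\gamma_\epsilon$ tend uniformly to zero. By a finite partition of unity we may therefore assume that $F$ has compact support in a chart $(x,y)$, where $x\in\bR^4$ and $y$ is the submersion of Lemma \ref{coords}. Write $\nu^k=a(x,y)\,dx\,dy$. Evaluating both sides on a basis of the tangent space of $R^i$, followed by an orthonormal basis of its normal space, shows that
\begin{equation}
a(x,0)\,dx=\frac{\nu^R}{\|dy\|}=\frac{\nu^R}{\|d\rr\|}.
\end{equation}
Extend $Fa$ by zero and replace $y$ by $\epsilon y$. The integral becomes
\begin{equation}
\int_{\bR^4}\int_{\bR^n}(Fa)(x,\epsilon y)\,e^{-\pi\|\vw(x,\epsilon y)\|^2/\epsilon^2}\,dy\,dx.
\end{equation}
By (\ref{compare}) the exponential is at most $e^{-\pi\|y\|^2}$, and converges to it. The function $Fa$ is bounded, and only a bounded set of $x$ contributes. Since $\int e^{-\pi\|y\|^2}dy=1$, dominated convergence gives the limit $\int(Fa)(x,0)\,dx$. \qed

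\medskip
The next statement contains Theorems 2 and 3 of \cite{FKB}, with the constant corrected.

\begin{theorem}[Global Formula]\label{main}
Suppose that the singularities are tame, or merely that (\ref{tame}) holds. Then $\int_{X^i}d\tau$ is finite, and for every continuous invariant function $f$ on $\G^k$,
\begin{equation}
\lim_{\lambda\rightarrow\infty}\sqrt{\frac{4\pi}{\lambda}}\int_{\G^k}f\,\|\vv\|\prod_{j=1}^{k-1}\kappa_\lambda(r_j)\,\nu^k
=\int_{R^i}f\,\frac{\|\vv\|}{\|d\rr\|}\,\nu^R=\pi^2\int_{X^i}f\,d\tau.
\end{equation}
The same holds with $\beta_\lambda$ in place of $\kappa_\lambda$.
\end{theorem}

\proof By linearity assume $f\geq0$. By (\ref{product}) it is enough to find the limit of $I_\epsilon=\int f\cJ\|\vv\|\gamma_\epsilon\,\nu^k$. Let
\begin{equation}
\psi_\eta=\min\left(1,\ \max\left(0,\ \mathrm{dist}(\cdot,B)/\eta-1\right)\right).
\end{equation}
This function is $0$ on $B_\eta$ and $1$ outside $B_{2\eta}$, and it increases to $1$ on $R^i$ as $\eta\rightarrow0$. Proposition \ref{local}, applied to $F=\psi_\eta f\cJ\|\vv\|$, gives
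\begin{equation}
A_\eta\leq\liminf_{\epsilon\rightarrow0}I_\epsilon\leq\limsup_{\epsilon\rightarrow0}I_\epsilon\leq A_\eta+\max(f\cJ)\,m(2\eta),
\end{equation}
where $A_\eta=\int_{R^i}\psi_\eta f\,\|\vv\|\,\nu^R/\|d\rr\|$. The right side is finite for small $\eta$. Let $\eta\rightarrow0$. By (\ref{tame}) and monotone convergence, $I_\epsilon$ has a finite limit, equal to the integral in (\ref{measure}). For $\beta_\lambda$, replace $\cJ$ by $1$. \qed

\section{Interpreting the global formula}
We show that the hypothesis (\ref{tame}) cannot be weakened, verify it for the trefoil, and check the constant.

\subsection{The hypothesis}
\begin{prop}\label{converse}
Let $u=\|\vv\|$ or $u=1$. Condition (\ref{tame}) holds if
\begin{equation}\label{mass}
\lim_{\epsilon\rightarrow0}\epsilon\int_{\G^k}u\prod_j\kappa_\lambda(r_j)\,\nu^k=\int_{R^i}u\,\frac{\nu^R}{\|d\rr\|}<\infty.
\end{equation}
\end{prop}

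\proof Use (\ref{product}), and subtract Proposition \ref{local} for $F=\psi_\eta u\cJ$. This leaves
\begin{equation}
\lim_{\epsilon\rightarrow0}\int_{\G^k}(1-\psi_\eta)\,u\,\cJ\gamma_\epsilon\,\nu^k=\int_{R^i}(1-\psi_\eta)\,u\,\frac{\nu^R}{\|d\rr\|}.
\end{equation}
The right side tends to zero with $\eta$. Since $\cJ\geq1$ and $\|\vv\|$ is bounded, $m(\eta)$ is at most a fixed multiple of the left side. \qed

\medskip
The case $u=\|\vv\|$ says that (\ref{tame}) is equivalent to the conclusion of Theorem \ref{main}.

\subsection{Example concluded}
For the trefoil and $u=1$, the left side of (\ref{mass}) can be computed directly from the series (\ref{kernels}). With Haar measure of mass one, Schur's lemma gives
\begin{equation}
\iint\chi_c(X_1^2X_2^{-3})\,dX_1\,dX_2=\frac1c\int\chi_c(X^2)\,dX\int\chi_c(X^3)\,dX.
\end{equation}
By Weyl's integration formula,
\begin{equation}
\int\chi_c(X^p)\,dX=\frac1\pi\sum_l\int_0^\pi\cos(pl\phi)(1-\cos2\phi)\,d\phi,
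\end{equation}
where $l=c-1,c-3,\ldots,1-c$. For even $c$ this is $0$ when $p=3$. For odd $c$ it is $1$ when $p=2$ or $p=3$. Thus
\begin{equation}
\epsilon\int_{\G^2}\kappa_\lambda(r)\,\nu^2=2\pi^2\sqrt{\frac{4\pi}{\lambda}}\sum_{c=1,3,5,\ldots}e^{-(c^2-1)/\lambda}\longrightarrow\pi^3,
\end{equation}
because the sum is asymptotic to $\frac14\sqrt{\pi\lambda}$. This matches the first value in (\ref{totals}), and so checks the normalization independently of section 4. By Proposition \ref{converse} the trefoil satisfies (\ref{tame}). For $f=1$ the limit in Theorem \ref{main} is then $4\pi^3/3$, while the total torsion is $4\pi/3$.

\subsection{Comparison with the original statement}
The factor $2^{(3k-3)/2}$ in \cite{FKB} comes from normalizing Laplace's method in codimension $d$ by $(\lambda/\pi)^{d/2}$, where $(\lambda/2\pi)^{d/2}$ is required. The factor $\pi^2$ is the volume of $\G/\{\pm1\}$. It disappears if $d\tau$ is taken to mean the pushforward of the measure on the left of (\ref{measure}). The trefoil shows that the power of two must be dropped under either convention.

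The passage from $\beta_\lambda$ to $\kappa_\lambda$ in \cite{FKB} rests on the assertion that their difference is small near the identity. By (\ref{images}) the difference at the identity grows like $\sqrt\lambda$. It is the ratio that is close to one, and Lemma \ref{heat} supplies the comparison in that form.

\section{Dubois' torsion and the torsion of the double}
This last section is independent of the global formula. We compare Dubois' torsion with the torsion of the double $D=E_1\cup E_2$ of $E$. Using the pair $(D,E_2)$ avoids the computation on the torus made in \cite{FKB}.

Two classical properties of the absolute value of torsion are needed. First, torsion is multiplicative over a short exact sequence of complexes, if the cohomology sequence breaks into short exact sequences and all bases are compatible with them \cite[Theorem 3.2]{M2}. Second, with orthogonal coefficients, $E$ and $(E,T^2)$ have the same torsion when their cohomology bases are Poincar\'e dual. This is Milnor's duality \cite{M1}: the dual cell structure gives the transposed complex with degree $i$ replaced by $3-i$, so each determinant is inverted and the parities are exchanged.

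Let $\rho$ be regular and let $g\in\G$ commute with $\rho(M)$. The {\em bent} representation $\rho_g$ of $\pi_1(D)$ is $g\rho g^{-1}$ on $E_1$ and $\rho$ on $E_2$. All cohomology below has adjoint coefficients, and we use $g$ to identify the cochains of $E_1$ with those of $E$. For a basis ${\bf h}$ of $H^1(D)$, let $\sqrt\tau(D;{\bf h})$ be the square root of the torsion of $D$ with respect to ${\bf h}$ and its Poincar\'e dual basis. Let $\Delta:H^0(T^2)\rightarrow H^1(D)$ be the Mayer-Vietoris coboundary.

\begin{theorem}[{\cite[Theorem 4]{FKB}}]
If $h$ spans $H^1(E)$ and $\tilde h\in H^1(D)$ restricts to $h$ on both halves, then $\sqrt\tau(D;\{\Delta\vP,\tilde h\})=\tau_\rho(h)$.
\end{theorem}

\proof The element $g$ acts trivially on $H^*(T^2)=H^*(T^2;\bR)\otimes\vP$. So each class of $E$, taken on both halves, extends over $D$. In particular $h'$ extends to a class $\tilde h'$, and the sequence of $(D,E_2)$ breaks into
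\begin{equation}
0\rightarrow H^i(E,T^2)\rightarrow H^i(D)\rightarrow H^i(E)\rightarrow0.
\end{equation}
Let $a\in H^1(E,T^2)$ be the coboundary of $\vP$. It maps to $\pm\Delta\vP$, and $a\cup h'=\pm1$ because (\ref{restrict}) sends $h'$ to $1$. Choose $b\in H^2(E,T^2)$ with $b\cup h=1$. Multiplicativity and duality give
\begin{equation}
\tau(D;a,\tilde h,b,\tilde h')=\tau(E,T^2;a,b)\,\tau(E;h,h')=\tau_\rho(h)^2.
\end{equation}
Since $a$ maps to zero in $H^1(E)$, we have $a\cup b=0$. The matrix pairing $(a,\tilde h)$ with $(\tilde h',b)$ is therefore triangular, with diagonal entries $\pm1$. So $(\tilde h',b)$ can be replaced by the basis dual to $(a,\tilde h)$ without changing the torsion. \qed

\end{document}
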